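\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Sp}{{\bf S}^{N-1}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{$\Box$\medskip}

\begin{document}
\title{Sharp large time asymptotics for the heat equation\\
with a potential of inverse square size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L:=-\Delta+V\ge0$ on $L^2(\R^N)$, where $N\ge2$, $|V(x)|\le\Lambda|x|^{-2}$ and $V$ has a weak scaling limit at the origin. We prove that positive solutions of $\partial_tu+Lu=0$ with compactly supported data are asymptotically self-similar if and only if $R^2V(R\,\cdot)$ converges in the sense of distributions as $R\to\infty$. Under this condition we find the profile for all subcritical, null-critical and positive-critical operators, and the exact class of nonnegative integrable data attracted to it. We also determine the fundamental solution up to a factor $1+o(1)$ as $t\to\infty$, uniformly in both space variables over the whole space.
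\end{abstract}

\section{Introduction}
Let $N\ge2$ and $\Omega:=\R^N\setminus\{0\}$. This paper concerns the solution $u=e^{-tL}\varphi$ of
\begin{equation}\label{eq}
\partial_tu-\Delta u+V(x)u=0\quad\mbox{in }\Omega\times(0,\infty),\qquad u(\cdot,0)=\varphi,
\end{equation}
for large $t$. Put $V_R(x):=R^2V(Rx)$. Our condition on the real measurable function $V$ is
$$
({\rm V})\quad\left\{
\begin{array}{ll}
{\rm(i)} & |V(x)|\le\Lambda|x|^{-2}\mbox{ for some }\Lambda\ge1,\mbox{ and }
\int(|\nabla\phi|^2+V\phi^2)\,dx\ge0\mbox{ on }C_0^\infty(\Omega);\\[3pt]
{\rm(ii)} & V_R\mbox{ converges in }{\mathcal D}'(\Omega)\mbox{ as }R\to0;\\[3pt]
{\rm(iii)} & V_R\mbox{ converges in }{\mathcal D}'(\Omega)\mbox{ as }R\to\infty.
\end{array}\right.
$$
It requires no symmetry, smoothness or rate of convergence. For instance, $|x|^2V(x)$ may equal $q(x/|x|)+\sin x_1+1/\log\log|x|$ near infinity, with $q$ bounded. We denote by $L$ the Friedrichs extension of $-\Delta+V$ from $C_0^\infty(\Omega)$ and by $p(x,y,t)$ the kernel of $e^{-tL}$.

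Write $\hat x:=x/|x|$ and $B_r:=B(0,r)$. The limit in (iii) is homogeneous, so it has the form $q(\hat x)|x|^{-2}$ with $q\in L^\infty(\Sp)$. Let $\nu_0^2<\nu_1^2\le\cdots$ be the eigenvalues of $-\Delta_{\Sp}+q+(N-2)^2/4$ and $Y_0>0,Y_1,\dots$ real orthonormal eigenfunctions. We show in Section~2 that the eigenvalues are nonnegative, so that we can take $\nu_j\ge0$, and that $\Delta U=VU$ has a positive solution in $\Omega$ with
\begin{equation}\label{regular}
\int_{B_1}|x|^{2-2N}U(x)^{-2}\,dx=\infty.
\end{equation}
This condition selects the solution which is regular at the origin. Moreover,
\begin{equation}\label{Uas}
U(x)\sim h(|x|)Y_0(\hat x)\ \mbox{ as }|x|\to\infty,\qquad
h(r):=\int_{\Sp}U(r\omega)Y_0(\omega)\,d\omega=r^A\ell(r),
\end{equation}
where $\ell$ is slowly varying and $A$ is one of the numbers $-(N-2)/2\pm\nu_0$. Set
$$
d:=N+2A,\qquad m(r):=\int_{B_r}U^2\,dx .
$$

Ishige and Mukai \cite{IM} considered radial $C^1$ potentials such that $r^2V(r)$ converges at a power rate at $0$ and at $\infty$, and $r^3V'(r)$ is bounded at $\infty$. Assuming that $d>0$ and $\varphi\in L^2(\R^N,e^{|x|^2/4}dx)$, they proved that $u$ approaches a multiple of $|x|^Ae^{-|x|^2/4t}$, and they found the asymptotics of $p(x,y,t)$ for fixed $x,y$ (see \cite[Theorem~1.4, Corollary~1.1]{IM}). Their proof separates variables and uses the Gaussian bound of \cite{IKO}. The assumption $d>0$ leaves out the null-critical operators with $A=-N/2$ and all positive-critical operators, that is, those with $U\in L^2(\R^N)$.

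For the exact Hardy potential see \cite{VZ}, \cite{O}, and \cite{BJKP}, where the fractional case is treated for data in a weighted $L^1$ space. The link between positive harmonic functions and the decay of $e^{-tL}$ is studied in \cite{Mu} and \cite{P2}. Low energy resolvent expansions allowing zero resonances and eigenvalues are given in \cite{W} and \cite{GH}, for potentials which approach their limit at a power rate. Sher \cite{Sh} obtained large time expansions of the heat kernel on asymptotically conic manifolds; for $|x-y|\gg\sqrt t$ they give rapid decay rather than an equivalent. Asymptotics which are global in $(x,t)$ were obtained by Koralov and Vainberg \cite{KV} for compactly supported potentials with a bound state.

Our aim is to remove the restrictions in \cite{IM} on the potential, on $d$, on the data and on the region of space, and to show that the resulting hypotheses at infinity are necessary. We deal with leading terms, and do not pursue the finer expansions of radial solutions in \cite{IM}.

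\subsection{Profiles of solutions}
For $a\ge0$ define
$$
\Phi_d(a):=\frac{e^{-a^2/4}}{2^d\Gamma(1+d/2)}\quad(d\ge0),\qquad
\Phi_d(a):=\frac1{\Gamma(1-d/2)}\int_{a^2/4}^\infty s^{-d/2}e^{-s}\,ds\quad(d\le0).
$$
The two expressions agree at $d=0$.

\begin{theorem}\label{T1}
Assume {\rm(V)}. Let $\varphi\in L^1(\R^N,U\,dx)$, $u=e^{-tL}\varphi$ and $M:=\int\varphi U\,dx$.
\begin{itemize}
\item[{\rm(a)}] As $t\to\infty$,
$$
u(t)-\frac{M}{m(\sqrt t)}\,U\,\Phi_d\Big(\frac{|\cdot|}{\sqrt t}\Big)\to0\quad\mbox{in }L^1(\R^N,U\,dx),
$$
and $m(\sqrt t)u(t)/U\to M\Phi_d(0)$ uniformly on bounded subsets of $\Omega$.
\item[{\rm(b)}] Suppose that
\begin{equation}\label{tail}
\delta(R):=\frac{m(R)}{R^Nh(R)^2}\int_{R<|y|<2R}|\varphi|U\,dy\to0\quad\mbox{as }R\to\infty,
\end{equation}
which is automatic if $d>0$. Then, for every $K>0$,
\begin{equation}\label{profile}
\lim_{t\to\infty}\ \sup_{0<|x|\le K\sqrt t}\left|m(\sqrt t)\frac{u(x,t)}{U(x)}-M\Phi_d\Big(\frac{|x|}{\sqrt t}\Big)\right|=0.
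\end{equation}
\item[{\rm(c)}] Conversely, if $\varphi\ge0$ and \eqref{profile} holds with $K=1$, then \eqref{tail} holds.
\end{itemize}
\end{theorem}

In particular, $U$ is unique up to a constant factor. Theorem~\ref{T1} contains \cite[Theorem~1.4]{IM} (see Remark~\ref{R1}); the logarithms which appear there are carried by $m$. In the null-critical case omitted in \cite{IM} one has $U\sim c_*|x|^{-N/2}$, and for $M\ne0$ formula \eqref{profile} reads
$$
u(x,t)\sim\frac{2M}{c_*^2|\Sp|\log t}\,U(x)e^{-|x|^2/4t}.
$$
For $d<0$ the profile is not Gaussian. For one-dimensional diffusion in a logarithmic potential, this incomplete Gamma profile and its sensitivity to the tail of the data are known in the physics literature \cite{DLBK}, \cite{HMS}.

The next theorem shows that (iii) cannot be weakened.

\begin{theorem}\label{T2}
Let $|V(x)|\le\Lambda|x|^{-2}$. Suppose that there are a solution $u\ge0$ of $\partial_tu=\Delta u-Vu$ in $\Omega\times(0,\infty)$ and a function $\gamma>0$ such that $u(\sqrt t\,\cdot,t)/\gamma(t)$ has a nonzero limit in $L^1_{\rm loc}(\Omega)$ as $t\to\infty$. Then {\rm(V)(iii)} holds. Hence, under {\rm(i)} and {\rm(ii)}, such a solution exists if and only if {\rm(iii)} holds.
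\end{theorem}

\subsection{The fundamental solution}
We define a model kernel $P$. Put
$$
g(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t},\qquad \rho:=\frac{t}{\sqrt t+|x|+|y|}.
$$
Let first $d>0$. With $\alpha=\alpha_0:=d/2-1\in\{\pm\nu_0\}$ and $\alpha_j:=\nu_j$ for $j\ge1$, set
\begin{align}
\Theta(z,\omega,\omega')&:=\frac1{2(2z)^\alpha}\sum_{j\ge0}I_{\alpha_j}(z)\frac{Y_j(\omega)Y_j(\omega')}{Y_0(\omega)Y_0(\omega')},\notag\\
k_\infty(x,y,t)&:=t^{-d/2}e^{-(|x|^2+|y|^2)/4t}\,\Theta\Big(\frac{|x||y|}{2t},\hat x,\hat y\Big),\notag\\
P(x,y,t)&:=\frac{U(x)U(y)}{\ell(\rho+|x|)\,\ell(\rho+|y|)}\,k_\infty(x,y,t).\label{P1}
\end{align}
Here and below $I_\nu$ and $K_\nu$ are the modified Bessel functions. Since $\nu_j$ and $\|Y_j\|_\infty$ are bounded below and above, respectively, by positive powers of $j$, the function $\Theta$ is continuous for $z\ge0$, and $\Theta(0,\cdot,\cdot)=1/(2^{d-1}\Gamma(d/2))$.

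Let now $d\le0$ and $\nu:=\nu_0=1-d/2$. Let $T,T'$ be independent random variables such that $1/(4T)$ and $1/(4T')$ have density $s^{\nu-1}e^{-s}/\Gamma(\nu)$, and put
$$
H(a,b):={\bf P}(a^2T+b^2T'<1).
$$
Then $H$ is positive and continuous on $[0,\infty)^2$, vanishes at infinity, and $H(a,0)=\Phi_d(a)$. Let $W$ be the indicator function of $D:=\{1<|x|<2\}$. The operator $L^+:=L+W$ satisfies (V), and we mark its objects by $+$. We shall see that $d^+=4-d>0$, so that $P^+$ is defined by \eqref{P1}. Set
\begin{equation}\label{P2}
P(x,y,t):=P^+(x,y,t)+\frac{U(x)U(y)}{\ell(\rho+|x|)\,\ell(\rho+|y|)}\,\frac{\ell(\rho)^2}{m(\rho)}\,H\Big(\frac{|x|}{\sqrt t},\frac{|y|}{\sqrt t}\Big).
\end{equation}

\begin{theorem}\label{T3}
Assume {\rm(V)}. Then $p(x,y,t)/P(x,y,t)\to1$ as $\rho\to\infty$, that is, uniformly for $x,y\in\Omega$ as $t\to\infty$ and $(|x|+|y|)/t\to0$.
\end{theorem}

The range $|x|+|y|=o(t)$ is optimal (Remark~\ref{R0}). Beyond it the following theorem applies.

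\begin{theorem}\label{T4}
Assume {\rm(V)}. For each $\xi\in\Omega$ there is a unique solution $\psi(\cdot,\xi)$ of $(-\Delta+V+|\xi|^2)\psi=0$ in $\Omega$ such that $\psi=O(U)$ at the origin and $e^{-\xi\cdot y}\psi(y,\xi)\to1$ as $|y|\to\infty$. It is positive, and
\begin{equation}\label{far}
p(x,y,t)\sim g(x,t)\,e^{-|y|^2/4t}\,\psi\Big(y,\frac x{2t}\Big)\quad\mbox{as}\quad\frac{|x|^2}t\to\infty,
\end{equation}
uniformly for $0<|y|\le|x|$ and $t>0$. Moreover, uniformly in $x,y,t$,
\begin{equation}\label{free}
p(x,y,t)\sim g(x-y,t)\quad\mbox{as}\quad|x||y|/t\to\infty.
\end{equation}
\end{theorem}

By symmetry we may always assume $|y|\le|x|$. Using Theorem~\ref{T3} for $|x|\le t^{3/4}$ and Theorem~\ref{T4} otherwise, we obtain an equivalent of $p$ as $t\to\infty$ which is uniform on all of $\Omega\times\Omega$.

In the positive-critical case $p$ is known to converge to $U(x)U(y)/\|U\|_2^2$ (see \cite{P2}). We find the exact rate.

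\begin{theorem}\label{T5}
Assume {\rm(V)} and $U\in L^2(\R^N)$, normalized by $\|U\|_2=1$. Then, for $x,y\in\Omega$,
$$
\frac{p(x,y,t)}{U(x)U(y)}-1\sim\frac{2^d}{\Gamma(1-d/2)}\int_{|z|>\sqrt t}U(z)^2\,dz\quad\mbox{as }t\to\infty.
$$
\end{theorem}

In Section~2 we construct $U$ and define the solution. Section~3 treats the parabolic region $|x|,|y|\le K\sqrt t$ for $d>0$, by compactness. For $d\le0$ the measure $U^2dx$ is not doubling, and in Section~4 we use instead a decomposition of renewal type based on $L^+$. In Section~5 we leave the parabolic region and prove Theorems~\ref{T4} and \ref{T3}. The other theorems are proved in Section~6.

\section{Preliminaries}
We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $C^{-1}\le f/g\le C$, where the constant $C$ may change from place to place. We use freely the uniform convergence theorem, Potter's bounds and Karamata's theorems for regularly varying functions \cite[Sections~1.5--1.7]{BGT}. By (V)(i), Harnack's inequality and interior $W^{2,p}$ estimates hold on dyadic annuli with scale invariant constants. In particular $U(x)\asymp h(|x|)\asymp h(2|x|)$ in $\Omega$.

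\subsection{The positive harmonic function and the definition of the solution}
The use of weak limits of dilations in the next lemma follows Pinchover \cite{P1} and Fraas and Pinchover \cite{FP}.

\begin{lemma}\label{L1}
Assume {\rm(V)}. There is a positive solution $U$ of $\Delta U=VU$ in $\Omega$ satisfying \eqref{regular}. Every such solution satisfies \eqref{Uas} and
\begin{equation}\label{mass}
m(r)\asymp r^Nh(r)^2\quad(0<r\le1),\qquad \lim_{r\to\infty}\frac{r^Nh(r)^2}{m(r)}=\max\{d,0\}.
\end{equation}
In particular, $m$ is slowly varying if $d\le0$.
\end{lemma}
\pf
Since $L\ge0$, the Allegretto--Piepenbrink theorem gives a positive solution $U_1$ in $\Omega$. Denote spherical means by a bar. If $U_1$ does not satisfy \eqref{regular}, then $s(r):=\int_0^r\tau^{1-N}\bar U_1(\tau)^{-2}d\tau$ is finite. Let $v_j$ solve ${\rm div}(U_1^2\nabla v_j)=0$ in $\{1/j<|x|<j\}$, vanish on the inner sphere, be constant on the outer one, and satisfy $\bar v_j(1)=1$. By Harnack's inequality a subsequence converges to a positive solution $v$. Caccioppoli's inequality gives $\int_{1/j<|x|<1}|\nabla v_j|^2U_1^2\,dx\le C$, so $\bar v(r)^2\le Cs(r)$ for $r\le1$ by the Schwarz inequality. Since $\int_0^1s'/s\,dr=\infty$, the solution $U:=vU_1$ satisfies \eqref{regular}.

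The functions $U_R:=U(R\,\cdot)/h(R)$ are precompact in $C^1_{\rm loc}(\Omega)$. Any limit $\tilde U$ along $R_n\to\infty$ is a positive solution for the potential $q(\hat x)|x|^{-2}$. Its coefficients $c_j(r):=r^{(N-2)/2}\int\tilde U(r\omega)Y_j\,d\omega$ satisfy $(r\partial_r)^2c_j=\nu_j^2c_j$ and $|c_j|\le C_jc_0$ on $(0,\infty)$. Positivity of $c_0$ forces $\nu_0^2\ge0$ and $c_0=ar^{\nu_0}+br^{-\nu_0}$ with $a,b\ge0$. Hence $c_j=0$ for $j\ge1$.

Put $z(r):=rh'(r)/h(r)+(N-2)/2$. Then $z(R_nr)\to rc_0'/c_0$ locally uniformly. This limit takes values in $[-\nu_0,\nu_0]$, and it is either one of the constants $\pm\nu_0$ or strictly increasing. Suppose that $\liminf z<c'<c<\limsup z$ at infinity. There are intervals $[R_n,R_n']$ with $R_n\to\infty$ on which $z\le c$, $z(R_n)=c$ and $z(R_n')=c'$. By equicontinuity $\liminf R_n'/R_n>1$. This is impossible, because $|c|<\nu_0$ makes every limit of $z(R_n\cdot)$ strictly increasing. So $z$ converges, necessarily to $\pm\nu_0$. This proves \eqref{Uas}. As $m'(r)\sim r^{N-1}h(r)^2$, the limit in \eqref{mass} follows from Karamata's theorem once $m$ is known to be finite.

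By (V)(ii) the same argument applies at the origin. Thus $h$ is comparable to a function which varies regularly at $0$ with some index $A_0$. Condition \eqref{regular} forces $N+2A_0\ge2$, and the first part of \eqref{mass} follows.
\qed

\begin{remark}{\rm
Some hypothesis at the origin is needed. Take a radial $U$, equal to $1$ for $r\ge1$, such that $\log U$ has bounded first and second derivatives in $\log r$. We can arrange that $U=r^{1-N/2}$ on infinitely many dyadic intervals and $U=r^{-N}$ on infinitely many others. Then \eqref{regular} holds and $V=\Delta U/U$ satisfies (i) and (iii), but $m\equiv\infty$.}
\end{remark}

Let $d\mu:=U^2dx$ and $\cE(f):=\int|\nabla f|^2d\mu$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. For $f\in C^1_0(\Omega)$ the form of $L$ at $Uf$ equals $\cE(f)$. Hence $L_*:=U^{-1}LU$ is the generator of the closure of $\cE$.

A radial function can pass from $0$ to $1$ between the radii $r_1<r_2$ with energy at most $C(\int_{r_1}^{r_2}r^{1-N}h^{-2}dr)^{-1}$. By \eqref{regular} there are therefore Lipschitz functions $0\le\eta_n\le1$ such that
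\begin{equation}\label{cut}
\eta_n=0\mbox{ near }0,\qquad\eta_n=1\mbox{ outside }B_{1/n},\qquad\cE(\eta_n)\to0.
\end{equation}
So the form domain contains all compactly supported Lipschitz functions on $\R^N$. Thus $\cE$ is a regular strongly local Dirichlet form on $L^2(\R^N,\mu)$, whose intrinsic metric is Euclidean. For such forms we use the following results of Sturm \cite{St}.
\begin{itemize}
\item[(S1)] If $\mu(B_r)$ grows at most polynomially, then $e^{-tL_*}1=1$.
\item[(S2)] Suppose that $\mu$ is doubling and that $\inf_c\int_{B(x,r)}|f-c|^2d\mu\le Cr^2\int_{B(x,Cr)}|\nabla f|^2d\mu$ for all balls. Then solutions of $\partial_tf+L_*f=0$ satisfy scale invariant interior H\"older estimates, and the kernel $k$ of $e^{-tL_*}$ satisfies
\begin{equation}\label{gauss0}
C^{-1}e^{-C|x-y|^2/t}\le\mu(B(x,\sqrt t))\,k(x,y,t)\le Ce^{-|x-y|^2/5t}.
\end{equation}
\end{itemize}
We have $p(x,y,t)=U(x)U(y)k(x,y,t)$, and $e^{-tL}U=U$ by (S1). For $\varphi\in L^1(U\,dx)$ we define the solution of \eqref{eq} by $u(x,t):=\int p(x,y,t)\varphi(y)\,dy$. This is a contraction of $L^1(U\,dx)$ which preserves $\int uU\,dx$. For the potentials and data of \cite{IM} it is the solution considered there.

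\subsection{Preliminary lemmas}
\begin{lemma}\label{MP}
Let $\lambda>0$ and $(-\Delta+V+\lambda)f=0$ in a neighborhood of $\overline{B_r}\setminus\{0\}$. If $f=O(U)$ at the origin and $f\le0$ on $\partial B_r$, then $f\le0$ in $B_r\setminus\{0\}$.
\end{lemma}
\pf
Test the equation of $v=f/U$ with $\eta_n^2v_+$. This gives $\lambda\int_{B_r}\eta_n^2v_+^2d\mu\le\int_{B_r}v_+^2|\nabla\eta_n|^2d\mu$, which tends to $0$ by \eqref{cut}.
\qed

Let $D_j:=\{2^j<|x|<2^{j+1}\}$ and $\mu_j:=\mu(D_j)$, and let $f_j$ be the $\mu$-mean of $f$ on $D_j$. Note that $D_0=D$.

\begin{lemma}\label{PI}
If $d>0$, then $\inf_c\int_{B_r}|f-c|^2d\mu\le Cr^2\int_{B_{4r}}|\nabla f|^2d\mu$ for $r>0$. If $d\le0$, then $\int_{B_r}|f-f_0|^2d\mu\le Cr^2\cE(f)$ for $r\ge1$.
\end{lemma}
\pf
Let $2^J\le r<2^{J+1}$ and $E:=\int_{B_{4r}}|\nabla f|^2d\mu$. The usual Poincar\'e inequality on annuli gives
$$
\int_{D_j}|f-f_j|^2d\mu+\mu_j|f_{j+1}-f_j|^2\le C4^j\int_{D_j\cup D_{j+1}}|\nabla f|^2d\mu .
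$$
Hence $|f_j-f_{j'}|^2\le CE\sum_{j\le i<j'}4^i/\mu_i$ for $j<j'\le J$, and it suffices to bound $\sum_{j\le J}\mu_j|f_j-c|^2$ by $C4^JE$.

If $d>0$, then $\sum_{j\le i}\mu_j\le C\mu_i$ for all $i$ by \eqref{mass}. We take $c=f_J$ and exchange the sums. If $d\le0$, we take $c=f_0$ and treat the terms $j<0$ in the same way. For $j>0$ we use $\mu_j\sum_{0\le i<j}4^i/\mu_i\le C4^j$, which holds because $\mu_{i+1}/\mu_i\to2^d\le1$.
\qed

\section{Large time behavior in the parabolic region: the case $d>0$}
Assume (V) and $d>0$. We first check the hypotheses of (S2), in the manner of Grigor'yan and Saloff-Coste \cite{GS}. By \eqref{mass}, $\mu(B(x,r))\asymp r^Nh(|x|+r)^2$, so $\mu$ is doubling. If $r\le|x|/2$, then $U$ is comparable to a constant on $B(x,r)$ and the Poincar\'e inequality is classical. Otherwise $B(x,r)\subset B_{3r}$ and Lemma~\ref{PI} applies. Thus \eqref{gauss0} holds. With doubling it gives
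\begin{equation}\label{gauss}
C^{-1}e^{-C(|x|^2+|y|^2)/t}\le m(\sqrt t)\,k(x,y,t)\le Ce^{2|x|^2/t-|y|^2/6t},\qquad x,y\in\R^N,\ t>0.
\end{equation}

\begin{proposition}\label{Pr1}
As $R\to\infty$, the functions $k_R(x,y,s):=R^Nh(R)^2k(Rx,Ry,R^2s)$ converge to $k_\infty$ locally uniformly in $\R^N\times\R^N\times(0,\infty)$, and $k_\infty>0$.
\end{proposition}
\pf
By \eqref{gauss} and (S2), the $k_R$ are locally equicontinuous and locally bounded above and below. Let $\tilde k$ be a limit along a sequence. It suffices to show that $\tilde k=k_\infty$.

Put $U_\infty:=|x|^AY_0(\hat x)$ and $d\mu_\infty:=U_\infty^2dx$. By Lemma~\ref{L1}, $U_R^2\to U_\infty^2$ in $L^1_{\rm loc}(\R^N)$, and $U_R\le C|x|^C$ for $|x|\ge1$. So (S1) and \eqref{gauss} give $\int\tilde k(x,y,s)\,d\mu_\infty(x)=1$. The same identity holds for $k_\infty$, since only the term $j=0$ contributes and it is the transition density of the Bessel process of dimension $d$.

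Let $\lambda>0$ and $f=\phi(|y|)Y_j(\hat y)/Y_0(\hat y)$ with $\phi\in C_0^\infty((0,\infty))$, and set
$$
v(x):=\int_0^\infty e^{-\lambda s}\int\tilde k(x,y,s)f(y)\,d\mu_\infty(y)\,ds.
$$
Then $v$ is bounded and $\lambda\int v\,d\mu_\infty=\int f\,d\mu_\infty$. It is the bounded pointwise limit of the corresponding functions $v_R$ for $k_R$ and $U_R^2dy$, which solve $(-\Delta+V_R+\lambda)(U_Rv_R)=U_Rf$. We pass to the limit in this equation. The coefficients $c_i(r):=r^{(N-2)/2}\int(U_\infty v)(r\omega)Y_i\,d\omega$ then satisfy
\begin{equation}\label{ode}
-c_i''-r^{-1}c_i'+(\nu_i^2r^{-2}+\lambda)c_i=\delta_{ij}r^\alpha\phi,\qquad|c_i|\le Cr^\alpha\quad\mbox{on }(0,\infty).
\end{equation}
The function obtained from $k_\infty$ in place of $\tilde k$ has the same integral, and its coefficients also satisfy \eqref{ode}. This follows from the classical formula (see \cite[Appendix~1]{BS})
$$
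\int_0^\infty e^{-\lambda s-(r^2+r'^2)/4s}I_\beta\Big(\frac{rr'}{2s}\Big)\frac{ds}{2s}=I_\beta(\sqrt\lambda\,r)K_\beta(\sqrt\lambda\,r'),\qquad r\le r',\ \beta>-1.
$$
The difference of the $i$th coefficients is thus a combination of $I_{\nu_i}(\sqrt\lambda r)$ and $K_{\nu_i}(\sqrt\lambda r)$ which is $O(r^\alpha)$ at both ends. For $i\ge1$ it vanishes, because $\nu_i>|\alpha|$. For $i=0$ it is a multiple of the positive function $K_{\nu_0}(\sqrt\lambda r)$, and it vanishes because the integrals agree. As $\lambda$, $\phi$ and $j$ are arbitrary, $\tilde k=k_\infty$.
\qed

\section{Large time behavior in the parabolic region: the case $d\le0$}
Assume (V) and $d\le0$. Let $k^W(x,y,t):=p^+(x,y,t)/(U(x)U(y))$, which is the heat kernel of $L_*+W$. The goal of this section is the following.

\begin{proposition}\label{Pr2}
$\displaystyle\lim_{t\to\infty}\sup_{x,y\in\Omega}\Big|m(\sqrt t)\,(k-k^W)(x,y,t)-H\Big(\frac{|x|}{\sqrt t},\frac{|y|}{\sqrt t}\Big)\Big|=0$.
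\end{proposition}

We begin with $L^+$. It has the same $q$ as $L$, so $d^+\in\{d,4-d\}$. Since $L\ge0$, we have $\cE^+(f)\ge\int_Df^2d\mu^+$. A cutoff function of $B_R$ therefore gives $\mu^+(D)\le CR^{-2}m^+(2R)$ for $R\ge2$. So $m^+$ is not slowly varying, $d^+=4-d$, and Section~3 applies to $L^+$.

Set $S:=U^+/U$ and $S_*:=h^+/h$, so that $k^W(x,y,t)=S(x)S(y)k^+(x,y,t)$. From
\begin{equation}\label{comp}
p^+\le p\le e^tp^+
\end{equation}
and $e^{-L}U=U$ we get $1/S(x)\asymp\int k^+(x,y,1)U^+(y)U(y)\,dy$. Hence $S\asymp1$ on bounded sets, by \eqref{gauss}. At infinity $S(x)\sim S_*(|x|)$, and $S_*$ varies regularly with index $2\nu>0$. Thus, for $R\ge1$,
\begin{equation}\label{S}
\frac{S(x)}{S_*(R)}\le C\Big(1+\frac{|x|}R\Big)^{2\nu+1},\qquad
\frac{S(x)}{S_*(R)}\to a^{2\nu}\ \mbox{ if }R\to\infty,\ \frac{|x|}R\to a\in[0,\infty).
\end{equation}
Define a measure on $D\times(0,\infty)$ by $\pi_x(dz,ds):=k^W(x,z,s)\,d\mu(z)\,ds$. Duhamel's formula and (S1) give
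\begin{equation}\label{surv}
\pi_x(\{s\le t\})=1-\int k^W(x,y,t)\,d\mu(y).
\end{equation}

\begin{lemma}\label{L41}
{\rm(i)} For $x\in\Omega$, $0<|z|\le K$ and $s\ge1$ we have $k^W(x,z,s)\le C_Ks^{-1}e^{-|x|^2/7s}$.

\noindent{\rm(ii)} Each $\pi_x$ is a probability measure. If $t\to\infty$ and $|x|/\sqrt t\to a\in[0,\infty]$, then the law of $s/t$ under $\pi_x$ converges weakly on $[0,\infty]$ to the law of $a^2T$.
\end{lemma}
\pf
Take $|x|=\sqrt s\ge1$. The lower bound in \eqref{gauss} for $k^+$ gives
$$
1\ge\pi_x(D\times(s,2s))\ge C^{-1}s\,S_*(\sqrt s)/m^+(\sqrt s).
$$
This, the upper bound in \eqref{gauss} and \eqref{S} prove (i).

Let $a<\infty$, $R=\sqrt t$ and $\theta>0$. Then
$$
\int k^W(x,y,\theta t)\,d\mu(y)=\frac{S(x)}{S_*(R)}\int k_R^+(x/R,y,\theta)\,U_R^+(y)U_R(y)\,dy .
$$
By Karamata's theorem, $U_R^+U_R\to|y|^{2-N}Y_0^2$ in $L^1_{\rm loc}(\R^N)$. By Proposition~\ref{Pr1}, \eqref{gauss} and \eqref{S}, the right side tends to
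$$
\int_0^\infty\frac{a^\nu r^{1-\nu}}{2\theta}e^{-\frac{a^2+r^2}{4\theta}}I_\nu\Big(\frac{ar}{2\theta}\Big)dr
=e^{-\frac{a^2}{4\theta}}\sum_{j\ge0}\frac{(a^2/4\theta)^{j+\nu}}{\Gamma(j+\nu+1)}=1-\Phi_d\Big(\frac a{\sqrt\theta}\Big).
$$
With \eqref{surv} this proves (ii) for $a<\infty$; taking $x$ fixed shows that $\pi_x$ has mass one. If $a=\infty$, then $\pi_x(\{s\le1\})\to0$ by \eqref{gauss0} for $k^+$, and $\pi_x(\{1<s\le\theta t\})\to0$ by (i).
\qed

\begin{lemma}\label{L42}
As $t\to\infty$, $m(\sqrt t)\,k(z,z',t)\to1$ uniformly for $z,z'\in D$.
\end{lemma}
\pf
Let $\gamma(t)$ be the $\mu\otimes\mu$-mean of $k(\cdot,\cdot,t)$ on $D\times D$. By the spectral theorem $\gamma$ is nonincreasing and
$$
R^{-2}\int_0^\infty e^{-t/R^2}\gamma(t)\,dt=\sup_f\frac{f_0^2}{\|f\|^2+R^2\cE(f)}.
$$
Recall that $m$ is slowly varying. For $f=\min\{1,(2-|x|/R)_+\}$ the denominator is at most $m(R)+2(m(2R)-m(R))\sim m(R)$. Conversely, for any $f$ and $\epsilon R\ge1$, Lemma~\ref{PI} gives
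$$
|f_0|\,m(\epsilon R)^{1/2}\le\|f\|+C\epsilon R\,\cE(f)^{1/2}\le(1+C\epsilon^2)^{1/2}\big(\|f\|^2+R^2\cE(f)\big)^{1/2}.
$$
Hence the supremum is asymptotic to $1/m(R)$. Karamata's Tauberian theorem and the monotone density theorem yield $\gamma(t)\sim1/m(\sqrt t)$.

The local parabolic Harnack inequality, used in each variable, gives $k(z,z',t)\le C\gamma(t+2)\le C\gamma(t)$ for $t\ge1$ and $1/2\le|z|,|z'|\le3$. So the functions $k(z,\cdot,t)/\gamma(t)$ with $z\in D$ and $t\ge2$ are equicontinuous on $\overline D$. The spectral bound
\begin{equation}\label{spec}
\cE(e^{-tL_*/2}f)\le\|f\|^2/t
\end{equation}
shows that their energies are at most $k(z,z,t)/(t\gamma(t)^2)\le C/(t\gamma(t))\to0$. Hence their oscillation on $D$ tends to zero, uniformly in $z$. By symmetry so does the oscillation of $k/\gamma$ on $D\times D$, where its mean is one.
\qed

\noindent{\bf Proof of Proposition~\ref{Pr2}.}
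Two applications of Duhamel's formula give $k-k^W=J_1+J_2$, where
$$
J_1=\int_{s<t}k^W(z,y,t-s)\,\pi_x(dz,ds),\qquad
J_2=\iint_{s+s'<t}k(z,z',t-s-s')\,\pi_x(dz,ds)\,\pi_y(dz',ds').
$$
By Lemma~\ref{L41}, the part $s\le t/2$ of $J_1$ is at most $C/t$. So is the other part, on exchanging $x$ and $y$. Hence $m(\sqrt t)J_1\to0$ uniformly.

Let $0<\epsilon<1/3$. If $t-s-s'<\epsilon t$, then $s\ge t/3$ or $s'\ge t/3$. By Lemmas~\ref{L41} and \ref{L42}, this region contributes to $J_2$ at most
$$
\frac Ct\sup_{z\in D}\int_0^{\epsilon t}\!\!\int_Dk(z,z',\tau)\,d\mu(z')\,d\tau
\le\frac Ct\Big(1+\int_1^{\epsilon t}\frac{d\tau}{m(\sqrt\tau)}\Big)\le\frac{C\epsilon}{m(\sqrt t)}
$$
for large $t$. On the remaining region $m(\sqrt t)k(z,z',t-s-s')\to1$ uniformly.

It suffices to consider sequences along which $|x|/\sqrt t\to a$ and $|y|/\sqrt t\to b$ in $[0,\infty]$. By Lemma~\ref{L41}~(ii), the $\pi_x\otimes\pi_y$-measure of the remaining region then tends to ${\bf P}(a^2T+b^2T'\le1-\epsilon)$. Letting $\epsilon\to0$ completes the proof.
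\qed

We record a scale invariant consequence, valid for all $d$.

\begin{lemma}\label{mono}
Assume {\rm(V)}. If $s\ge s'>0$ and $|y|,|z|\le K\sqrt{s'}$, then $p(y,z,s)\le C_K\,p(y,z,s')$.
\end{lemma}
\pf
Let $s>0$ and $|y|,|z|\le K\sqrt s$. If $d>0$, then $p(y,z,s)\asymp U(y)U(z)/m(\sqrt s)$ by \eqref{gauss}. If $d\le0$, then
$$
p(y,z,s)\asymp\frac{U^+(y)U^+(z)}{m^+(\sqrt s)}+\frac{U(y)U(z)}{m(\sqrt s)}.
$$
For large $s$ this follows from Proposition~\ref{Pr2}, and for bounded $s$ from \eqref{comp} and $S\asymp1$. In both cases the right side is nonincreasing in $s$.
\qed

\section{Proofs of Theorems~\ref{T3} and \ref{T4}}
\noindent{\bf Proof of Theorem~\ref{T4}.}
After replacing $V$ by $V_{1/|\xi|}$ and rotating, we may assume that $\xi=e_1$ and $x=2te_1$, and the limit in \eqref{far} becomes $t\to\infty$. The estimates below depend on the potential only through $\Lambda$ and the constants in Lemma~\ref{mono}. These are unchanged by dilations and rotations, which gives the asserted uniformity. Put $r_0:=4\pi\Lambda$ and let $t\ge16r_0$.

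\medskip\noindent{\it Step 1. The outer part of the potential.}
Let $V^o:=V1_{\{|z|>r_0\}}$, so that $|V^o|\le2\Lambda/(r_0^2+|z|^2)$, and let $p^o$ be the heat kernel of $-\Delta+V^o$. Set
$$
{\mathcal T}_\sigma:=e^{\sigma(\Delta+2\partial_1)},\qquad
{\mathcal G}:=\int_0^\infty{\mathcal T}_\sigma\,d\sigma,\qquad
\zeta:={\mathcal G}\Big[\frac{4\Lambda}{r_0^2+|z|^2}\Big].
$$
The convolution kernel of ${\mathcal G}$ is $O(|z|^{-(N-1)/2})$ at infinity. Its integral over each hyperplane $\{z_1=c\}$ is a one-dimensional Green function, and is at most $1/2$. Hence ${\mathcal G}[(r^2+|z|^2)^{-1}]\le\pi/2r$ for every $r>0$, and $0<\zeta\le1/2$. Splitting the source of $\zeta$ at a large radius $r$, we also see that $\zeta\to0$ at infinity.

Since ${\mathcal G}|V^o|\le\zeta/2\le1/4$, the series $\psi^o:=e^{z_1}\sum_{j\ge0}(-{\mathcal G}V^o)^j1$ converges, and
\begin{equation}\label{psio}
(-\Delta+V^o+1)\psi^o=0,\qquad|e^{-z_1}\psi^o-1|\le\zeta.
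\end{equation}
For $0<\tau\le t$ put $\theta:=t/\tau\ge1$ and $Z(z,\tau):=g(x-z,\tau)\zeta(\theta z)$. This choice comes from Appell's transformation. A direct computation gives
$$
(\partial_\tau-\Delta)Z=g(x-z,\tau)\,\theta^2(-\Delta\zeta-2\partial_1\zeta)(\theta z)
=\frac{4\Lambda\theta^2g(x-z,\tau)}{r_0^2+\theta^2|z|^2}\ge2|V^o|\,g(x-z,\tau).
$$
As $Z\ge0$, the Duhamel integral of $|V^o|g$ is at most $Z/2\le g/4$. Summing the perturbation series, we get
\begin{equation}\label{po}
|p^o(x,z,\tau)-g(x-z,\tau)|\le g(x-z,\tau)\,\zeta(\theta z),\qquad0<\tau\le t.
\end{equation}

Let $\Sigma:=\{r_0\le|z|\le2r_0\}$. We claim that
\begin{equation}\label{src}
(p^o+|\nabla_zp^o|)(x,z,\tau)\le Ct^{-N/2}e^{-\kappa|x|+\kappa^2\tau},\qquad z\in\Sigma,\ 0<\tau\le t,\ 1\le\kappa\le2.
\end{equation}
Indeed, $|x|^2/4\tau=\kappa|x|-\kappa^2\tau+\tau(\theta-\kappa)^2$. So for $|z|\le3r_0$,
$$
g(x-z,\tau)\le t^{-N/2}e^{-\kappa|x|+\kappa^2\tau}\cdot\theta^{N/2}e^{3r_0\theta-\tau(\theta-\kappa)^2}.
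$$
The last factor is bounded, since $\tau(\theta-\kappa)^2\ge t\theta/4\ge4r_0\theta$ when $\theta\ge4$. By \eqref{po} this bounds $p^o$. The gradient is bounded by interior estimates on unit cylinders, with $p^o$ extended by zero to $\tau\le0$.

\medskip\noindent{\it Step 2. Convergence of the outer kernel.}
We show that, as $t\to\infty$,
\begin{equation}\label{conv}
v(z,s):=\frac{p^o(x,z,t-s)}{g(x,t)}-e^{-s}\psi^o(z)\to0\quad\mbox{and}\quad\nabla_zv\to0,
\end{equation}
locally uniformly on $\R^N\times[0,\infty)$ and uniformly in $V$. Take any $t_n\to\infty$ and any potentials $V_n$ with $|V_n|\le\Lambda|z|^{-2}$. Note that $g(x-z,t-s)/g(x,t)\to e^{z_1-s}$. By \eqref{psio}, \eqref{po} and interior estimates, along a subsequence $V_n^o\to\tilde V$ weakly-$*$, and $v$ converges with its gradient to $e^{z_1-s}w$, where
$$
-\partial_sw=\Delta w+2\partial_1w-\tilde Vw,\qquad|w|\le2\zeta .
$$
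By Duhamel's formula, $|w(\cdot,s)|\le2{\mathcal T}_\sigma\zeta+\|w\|_\infty{\mathcal G}|\tilde V|$ for every $\sigma>0$. Letting $\sigma\to\infty$ gives $\|w\|_\infty\le\|w\|_\infty/4$. Thus $w=0$, and \eqref{conv} follows.

\medskip\noindent{\it Step 3. Large $y$.}
Fix a smooth $0\le\chi\le1$ with $\chi=0$ on $B_{r_0}$ and $\chi=1$ outside $B_{2r_0}$. The commutator $[\Delta,\chi]$ is a first order operator supported in $\Sigma$, and $\chi V=\chi V^o$. Duhamel's formula for $\chi p^o$ reads
\begin{equation}\label{glue}
p(x,\cdot,t)=\chi p^o(x,\cdot,t)+\int_0^te^{-sL}[\Delta,\chi]p^o(x,\cdot,t-s)\,ds.
\end{equation}
We define
\begin{equation}\label{psi}
\psi:=\chi\psi^o+\int_0^\infty e^{-s}e^{-sL}[\Delta,\chi]\psi^o\,ds,\qquad G_\kappa:=(L+\kappa^2)^{-1}1_\Sigma\quad(1\le\kappa\le2).
\end{equation}
Then $(-\Delta+V+1)\psi=0$ in $\Omega$. Both $\psi$ and $G_\kappa$ are $O(U)$ at the origin, because $e^{-sL}U=U$.

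Since $L\ge0$, we have $\|G_\kappa\|_2\le C$. Local estimates give $G_\kappa\le C$ for $|y|\ge r_0/2$ and $G_\kappa\to0$ at infinity. With $r=|y|$,
$$
(-\Delta+V+\kappa^2)(e^{-\kappa r}r^{-1/4})=\big[\kappa(N-\tfrac32)r^{-1}+O(r^{-2})\big]e^{-\kappa r}r^{-1/4}.
$$
Choose $r_1=r_1(N,\Lambda)>2r_0$ such that this expression and $V+\kappa^2$ are positive for $r\ge r_1$. The maximum principle gives $G_\kappa\le Ce^{-\kappa r}r^{-1/4}$ there.

For $r_1\le|y|\le|x|$ take $\kappa=(|x|+|y|)/2t\in[1,2]$. By \eqref{src}, the integral in \eqref{glue} is bounded in modulus by
$$
Ct^{-N/2}e^{-\kappa|x|+\kappa^2t}G_\kappa(y)\le C|y|^{-1/4}t^{-N/2}e^{-(|x|+|y|)^2/4t}\le C|y|^{-1/4}g(x-y,t).
$$
The integral in \eqref{psi} is bounded by $CG_1$. Therefore
\begin{equation}\label{large}
\Big|\frac{p(x,y,t)}{g(x-y,t)}-1\Big|+|e^{-y_1}\psi(y)-1|\le2\zeta(y)+C|y|^{-1/4},\qquad r_1\le|y|\le|x|.
\end{equation}
This proves \eqref{free} and, as $t$ is arbitrary, $e^{-y_1}\psi\to1$ at infinity. Lemma~\ref{MP} and Harnack's inequality show that $\psi>0$. If $\tilde\psi$ is another solution with the stated properties, Lemma~\ref{MP} on large balls gives $|\tilde\psi-\psi|\le\epsilon\psi$ for every $\epsilon>0$. So $\psi$ is unique.

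\medskip\noindent{\it Step 4. Bounded $y$.}
By \eqref{large} it remains to prove \eqref{far} for $|y|\le K$, where $K$ is fixed and large. On $\partial B_K$ we have $\psi\ge e^{-K}/2$. Harnack's inequality gives $\psi\ge C_K^{-1}$ for $r_0/2\le|y|\le K$. Using Lemma~\ref{MP} in $B_{r_0/2}$, we obtain
\begin{equation}\label{low}
\chi+G_1\le C_K\psi\quad\mbox{in }B_K\setminus\{0\}.
\end{equation}
Integrating Lemma~\ref{mono} over $s'\in(1,2)$ gives $e^{-sL}1_\Sigma\le C_KG_1$ in $B_K$ for $s\ge2$.

Now divide \eqref{glue} by $g(x,t)$ and subtract \eqref{psi}. Fix $s_0\ge2$. For $s\le s_0$ we use \eqref{conv}. For $s>s_0$ both source terms are bounded by $Ce^{-s}1_\Sigma$, by \eqref{src} with $\kappa=1$. Hence
$$
\Big|\frac{p(x,y,t)}{g(x,t)}-\psi(y)\Big|\le o(1)\,(\chi+G_1)(y)+C_Ke^{-s_0}G_1(y),\qquad0<|y|\le K.
$$
Since $s_0$ is arbitrary and $e^{-|y|^2/4t}\to1$, \eqref{low} yields \eqref{far}.
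\qed

\noindent{\bf Proof of Theorem~\ref{T3}.}
Take a sequence $(x,y,t)$ with $\rho\to\infty$ and $|y|\le|x|$, and put $a:=|x|/\sqrt t$, $b:=|y|/\sqrt t$. After passing to a subsequence we are in one of three cases.

\medskip\noindent{\it Case 1: $a$ is bounded.}
Then $\rho$, $\rho+|x|$ and $\rho+|y|$ are comparable to $\sqrt t$. So $p\sim P$ by Propositions~\ref{Pr1} and \ref{Pr2}, the positivity of $k_\infty$ and $H$, and slow variation.

\medskip\noindent{\it Case 2: $ab\to\infty$.}
By \eqref{free} we must show that $P\sim g(x-y,t)$. Here $\rho\asymp\sqrt t/a$ and $|y|/\rho\to\infty$. Hence $U(x)/\ell(\rho+|x|)\sim U_\infty(x)$, and likewise for $y$.

Let $d>0$. By Proposition~\ref{Pr1}, $U_\infty(x)U_\infty(y)k_\infty(x,y,t)$ is the pointwise limit of $R^Np(Rx,Ry,R^2t)$ as $R\to\infty$. It therefore inherits the scale invariant property \eqref{free}, as required.

Let $d\le0$. We have just seen that $P^+\sim g(x-y,t)$, so it suffices to show that the second term of \eqref{P2} is $o(g(x-y,t))$. We use
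\begin{equation}\label{H}
H(a,b)={\bf E}\Big[\Phi_d\Big(\frac a{\sqrt{1-b^2T}}\Big);\,b^2T<1\Big],\qquad
\Phi_d(a)\sim\frac{2^da^{-d}e^{-a^2/4}}{\Gamma(\nu)}\quad(a\to\infty).
\end{equation}
Put $\kappa:=(a+b)/2\le a$. We have $a^2/4\tau=\kappa a-\kappa^2\tau+\tau(a/2\tau-\kappa)^2$, and the last term is at least $a^2/16\tau$ if $\tau\le1/4$. Hence $\Phi_d(a/\sqrt\tau)\le Ca^{-d}e^{-\kappa a+\kappa^2\tau}$ for $0<\tau\le1$. Also ${\bf E}e^{-z^2T}=2(z/2)^\nu K_\nu(z)/\Gamma(\nu)\le Cz^{\nu-1/2}e^{-z}$ for $z\ge1$. Taking $z=\kappa b$, we get
$$
H(a,b)\le Ca^{-d}(ab)^{\nu-1/2}e^{-(a+b)^2/4}.
$$
By \eqref{mass}, $\ell(\rho)^2/m(\rho)\le C\rho^{-d}$. Since $A=1-N/2-\nu$, the second term of \eqref{P2} is at most $C(ab)^{-(N-1)/2}g(x-y,t)$.

\medskip\noindent{\it Case 3: $a\to\infty$ and $ab$ is bounded.}
Put $\xi:=x/2t$. Then $b\to0$, $\rho\sim1/(2|\xi|)$, $|y|\le C\rho$ and $|x|/\rho\to\infty$. For $d\le0$, \eqref{H} and dominated convergence give $H(a,b)\sim\Phi_d(a)\,{\bf E}e^{-|\xi|^2|y|^2T}$. Consequently, along every sequence of this type, $P(x,y,t)\sim g(x,t)\Psi(y,\xi)$, where
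\begin{align*}
\Psi&=(4\pi)^{N/2}(2|\xi|)^AY_0(\hat\xi)\,\Theta(|\xi||y|,\hat\xi,\hat y)\frac{U(y)}{\ell(1/|\xi|)}&&(d>0),\\
\Psi&=\Psi^++\frac{2^d(4\pi)^{N/2}Y_0(\hat\xi)}{\Gamma(\nu)(2|\xi|)^{N+A}}\,\frac{\ell(1/|\xi|)}{m(1/|\xi|)}\,U(y)\,{\bf E}e^{-|\xi|^2|y|^2T}&&(d\le0).
\end{align*}
With \eqref{far} this gives
\begin{equation}\label{slide}
p(x,y,t)/P(x,y,t)\sim\psi(y,\xi)/\Psi(y,\xi).
\end{equation}

The right side depends only on $(y,\xi)$, so we may slide $(x,t)$ towards the parabolic region with $\xi$ fixed. Index our sequence by $n$ and put $t_{n,j}:=j/|\xi_n|^2$, $x_{n,j}:=2t_{n,j}\xi_n$. For fixed $j\ge1$ the sequence $(x_{n,j},y_n,t_{n,j})$ falls under Case~1, so $p/P\to1$ along it. The same then holds with $j=j_n$, provided that $j_n\to\infty$ slowly enough. This diagonal sequence falls under Case~3 and has the same $(y_n,\xi_n)$. Applying \eqref{slide} to it, we find $\psi(y_n,\xi_n)/\Psi(y_n,\xi_n)\to1$. Applying \eqref{slide} to the original sequence completes the proof.
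\qed

\begin{remark}\label{R0}{\rm
Let $V\ge0$ be radial, continuous, compactly supported and nonzero. Then $d=N$, and $k_\infty$ is a multiple of $g(x-y,t)$. Fix $\xi\ne0$ and let $x=2t\xi$. As $t\to\infty$, $p/g(x,t)\to\psi(y,\xi)$, while $P/g(x,t)\to e^{\xi\cdot y}f(y)$ with $f$ radial and positive. If these limits agreed for all $y$, then $-\Delta f-2\xi\cdot\nabla f+Vf=0$. The odd part of this equation makes $f$ constant, and then $V=0$. So Theorem~\ref{T3} does not extend to $|x|\le ct$ for any $c>0$.}
\end{remark}

\section{Proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T5}}
\noindent{\bf Proof of Theorem~\ref{T1}.}
Put $\tilde k:=k$ if $d>0$ and $\tilde k:=k-k^W$ if $d\le0$. By \eqref{mass}, \eqref{gauss} and Propositions~\ref{Pr1} and \ref{Pr2}, the quantity
$$
\sup_{|x|\le K\sqrt t}\big|m(\sqrt t)\tilde k(x,y,t)-\Phi_d(|x|/\sqrt t)\big|
$$
is bounded uniformly in $y$ for large $t$, and tends to zero for each $y$. If $d>0$, dominated convergence gives \eqref{profile}, and \eqref{tail} holds by \eqref{mass}. If $d\le0$, it shows that \eqref{profile} is equivalent to
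$$
J(x,t):=m(\sqrt t)\int k^W(x,y,t)\varphi(y)U(y)\,dy\to0\quad\mbox{uniformly for }|x|\le K\sqrt t.
$$
Set $\sigma(r):=r^Nh(r)^2S_*(r)/m(r)$, which varies regularly with index $d+2\nu=2$. For $r\ge1$,
$$
\frac{m(r)S_*(r)}{m^+(r)}\asymp\frac1{\sigma(r)},\qquad\int_{r<|y|<2r}|\varphi|US\,dy\asymp\sigma(r)\delta(r).
$$
So \eqref{gauss} for $k^+$ and \eqref{S} give, for $|x|\le K\sqrt t$,
$$
|J(x,t)|\le\frac C{\sigma(\sqrt t)}\Big(1+\sum_{j\ge0}\delta(2^j)\sigma(2^j)e^{-4^j/6t}\Big).
$$
Under \eqref{tail} the right side tends to zero, by Potter's bounds. If $\varphi\ge0$ and $|x|=\sqrt t$, the lower bound in \eqref{gauss} gives $J(x,t)\ge C^{-1}\delta(\sqrt t)$. This proves (b) and (c). For bounded $x$, Lemma~\ref{L41}~(i) gives $|J|\le Cm(\sqrt t)/t\to0$ without \eqref{tail}. This proves the second assertion of (a).

For the first assertion, linearity, density and the contraction property allow us to assume that $\varphi\ge0$ has bounded support. By regular variation of $m$,
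$$
\lim_{t\to\infty}\int\frac{\Phi_d(|x|/\sqrt t)}{m(\sqrt t)}\,d\mu=1,\qquad
\lim_{K\to\infty}\limsup_{t\to\infty}\int_{|x|>K\sqrt t}\frac{\Phi_d(|x|/\sqrt t)}{m(\sqrt t)}\,d\mu=0.
$$
Assertion (b) gives the convergence in $L^1(B_{K\sqrt t},U\,dx)$. Since $\int uU\,dx=M$, the mass of $uU$ outside this ball is also small for large $K$ and $t$.
\qed

\begin{remark}\label{R1}{\rm
If $d>0$ and $\varphi\in L^2(e^{|x|^2/4}dx)$, then \eqref{gauss} gives $|u(x,t)|\le CU(x)e^{-|x|^2/6t}/m(\sqrt t)$ for $t\ge32$. Together with \eqref{profile}, this shows that $m(\sqrt t)u(\sqrt t\,y,t)/h(\sqrt t)\to MU_\infty(y)\Phi_d(|y|)$ also in $L^2(e^{|y|^2/4}dy)$, the norm used in \cite{IM}.}
\end{remark}

\noindent{\bf Proof of Theorem~\ref{T2}.}
Let $F\ge0$ be the limit, and choose $\phi\in C_0^\infty(\Omega)$ with $\int F\phi\,dx=1$. For large $t$ we may replace $\gamma(t)$ by the equivalent, locally Lipschitz function $\int u(\sqrt t\,x,t)\phi(x)\,dx$. Then $w(x,\tau):=u(e^{\tau/2}x,e^\tau)/\gamma(e^\tau)$ satisfies $\int w\phi\,dx=1$ and
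$$
\partial_\tau w=\Delta w+\tfrac12x\cdot\nabla w-\big(V_{e^{\tau/2}}+\beta(\tau)\big)w,\qquad\beta(\tau):=\frac d{d\tau}\log\gamma(e^\tau).
$$
Testing with $\phi$ shows that $\beta$ is bounded for large $\tau$.

Let $\tilde V$ be any weak-$*$ limit of $V_{R_n}$ in $L^\infty_{\rm loc}(\Omega)$, where $R_n=e^{\tau_n/2}\to\infty$. Along a subsequence $\beta(\tau_n+\cdot)\to\tilde\beta$ weakly-$*$. Since $w(\cdot,\tau_n+\cdot)\to F$ strongly in $L^1_{\rm loc}$, we obtain
$$
\Delta F+\tfrac12x\cdot\nabla F=\big(\tilde V_{e^{\tau/2}}+\tilde\beta(\tau)\big)F\quad\mbox{in }\Omega,\mbox{ for a.e. }\tau\in\R.
$$
By elliptic regularity and Harnack's inequality, $F\in W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and $F>0$. Put $Z:=(\Delta F+\frac12x\cdot\nabla F)/F$. Since $\tilde V$ decays at infinity, $Z$ has an essential limit $c$ there, and $\tilde\beta=c$ a.e. Thus $\tilde V_{e^{\tau/2}}=Z-c$ for a.e. $\tau$, and by continuity in ${\mathcal D}'(\Omega)$ also for $\tau=0$. So $\tilde V$ is determined by $F$. The weak-$*$ precompact family $V_R$ therefore converges as $R\to\infty$. The converse under (i) and (ii) follows from Theorem~\ref{T1}~(b) and \eqref{Uas}.
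\qed

\noindent{\bf Proof of Theorem~\ref{T5}.}
Here $d\le0$ and $\mu$ is a probability measure. By Karamata's theorem, $n(r):=1-m(r)$ varies regularly with index $d$. Put $f^x(z,t):=k(x,z,t)-1$. It has $\mu$-mean zero, and for $0<\theta<1$,
\begin{equation}\label{CK}
k(x,y,t)-1=\int f^x(z,\theta t)\,f^y(z,(1-\theta)t)\,d\mu(z).
\end{equation}
By Proposition~\ref{Pr2} and Lemma~\ref{L41}~(i),
\begin{equation}\label{unif}
\sup_{z\in\Omega}\big|f^x(z,t)+1-\Phi_d(|z|/\sqrt t)\big|\to0.
\end{equation}
In particular $f^x$ is bounded for large $t$, so $|\int_{B_r}f^xd\mu|\le Cn(r)$. Let $E(t):=\|f^x(\cdot,t)\|^2$. Lemma~\ref{PI} and \eqref{spec} give, for fixed $\epsilon>0$ and large $t$,
\begin{equation}\label{inner}
\int_{B_{\epsilon\sqrt t}}f^x(z,t)^2d\mu\le C\epsilon^2E(t/2)+Cn(\epsilon\sqrt t)^2.
\end{equation}
Adding the exterior integral, we get $E(t)\le C\epsilon^2E(t/2)+C_\epsilon n(\sqrt t)$. Since $n(\sqrt{t/2})\le Cn(\sqrt t)$, iteration with a small $\epsilon$ yields $E(t)=O(n(\sqrt t))$.

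By \eqref{inner}, the ball $B_{\epsilon\sqrt t}$ now contributes at most $(C_\theta\epsilon^2+o(1))n(\sqrt t)$ to \eqref{CK}. The image of $\mu/n(\sqrt t)$ under $z\mapsto|z|/\sqrt t$ converges weakly on $[\epsilon,\infty]$ to the measure $\beta$ with $\beta([a,\infty])=a^d$; for $d=0$ this is the unit mass at $\infty$. Using \eqref{unif} and letting $\epsilon\to0$, we obtain
$$
\lim_{t\to\infty}\frac{k(x,y,t)-1}{n(\sqrt t)}=\int_{(0,\infty]}\Big[1-\Phi_d\Big(\frac a{\sqrt\theta}\Big)\Big]\Big[1-\Phi_d\Big(\frac a{\sqrt{1-\theta}}\Big)\Big]d\beta(a).
$$
The left side does not depend on $\theta$. Since $1-\Phi_d(a)=O(a^{2-d})$ as $a\to0$, we may let $\theta\to0$ by dominated convergence. The limit is
$$
\int(1-\Phi_d)\,d\beta=-\int_0^\infty a^d\Phi_d'(a)\,da=\frac{2^d}{\Gamma(1-d/2)}.
$$
This completes the proof.
\qed

\end{document}
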